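\documentclass[12pt, a4paper]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage{sectsty}
\usepackage[pdfborder={0 0 0}]{hyperref}

\sectionfont{\centering\fontsize{15}{15}\selectfont}

\newtheorem{thr}{Theorem}[section]
\newtheorem{lemma}[thr]{Lemma}
\newtheorem{cor}[thr]{Corollary}
\newtheorem{df}[thr]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thr]{Remark}

\renewcommand\qedsymbol{$\blacksquare$}
\newcommand{\A}{\mathbf{A}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathfrak{X}}

\begin{document}

\begin{center}
    \Large
    \textsc{Averages of Global Igusa Zeta Functions\\ and $K$-Equivalence}
    \vspace*{0.7cm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\setcounter{section}{-1}

\begin{abstract}
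    Consider two smooth projective varieties over a $p$-adic field $\K$ that have good reduction, $\K$-points, and birational $r$-canonical maps. S.-Y.~Lee proved that they are $K$-equivalent on the $\K$-points if their $r$-canonical spaces are isometric for the $s$-norm given by the global Igusa zeta function, for one positive $s\neq 1/r$. We give a short proof which avoids the $p$-adic equimeasurability theorem. It compares the average of the norm over a compact submodule with the average over a coset, and uses only the sign of the resulting integrand.
\end{abstract}

\section{Introduction}

A theorem of Royden \cite{Roy} recovers a compact Riemann surface of genus at least two from the $L^1$-norm on its quadratic differentials. Chi and Yau \cite{CY, Chi16} began the study of its birational counterpart in higher dimensions. Antonakoudis saw that this counterpart follows from Rudin's equimeasurability theorem \cite{Rud}; see the introductions of \cite{Lee, Chi22}. Over a $p$-adic field, the birational statement was proved by Lee \cite{Lee} and by Chi \cite{Chi22}. Lee also found that a deformation of the norm detects $K$-equivalence, and this is the result we reprove.

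Let $\K$ be a finite extension of $\Q_p$, with ring of integers $\OO$ and normalized absolute value $|{-}|$. Varieties are integral, and isometries are $\K$-linear and bijective. Let $\X$ be a smooth projective variety over $\OO$ with generic fiber $X$. The compact $\K$-analytic manifold $X(\K) = \X(\OO)$ carries a \emph{canonical measure} $\mu$, given locally by $d\mu = |\omega|$ for a generator $\omega$ of $K_{\X/\OO}$.

\begin{df}[\cite{Lee}]\label{dfnorm}
    Let $r\ge 1$ be an integer and $s>0$ a real number. For $\alpha\in H^0(X, rK_X)$, write $\alpha = a\,\omega^{r}$ near $x\in X(\K)$ and put $|\alpha(x)| = |a(x)|$. The $s$-norm of $\alpha$ is
    \[\|\alpha\|_s = \int_{X(\K)} |\alpha(x)|^s\, d\mu(x). \]
\end{df}

Lee writes this integral as $\int |\alpha|^s\,d\mu_{\X}^{1-rs}$ and calls it, as a function of $s$, the global Igusa zeta function of $\alpha$. It vanishes identically if $X(\K)$ is empty, so we keep the standing assumption of \cite[Section~1]{Lee} that $\K$-points exist.

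Given birational morphisms $\phi\colon Y\to X$ and $\phi'\colon Y\to X'$ of smooth projective varieties over $\K$, write
\begin{equation}\label{eqdisc}
    K_Y = \phi^*K_X + \sum m_E E = {\phi'}^*K_{X'} + \sum m'_E E,
\end{equation}
the two sums being the divisors of the Jacobian determinants. We say that $\phi^*K_X = {\phi'}^*K_{X'}$ \emph{on $Y(\K)$} if $m_E = m_E'$ for every prime divisor $E$ that contains a $\K$-point. When such a $Y$ exists, $X$ and $X'$ are \emph{$K$-equivalent on the $\K$-points}.

\begin{thr}[{\cite[Theorem~0.4 and Corollary~3.2]{Lee}}]\label{thrmain}
    Let $\X$ and $\X'$ be smooth projective varieties over $\OO$ whose generic fibers $X$ and $X'$ have $\K$-points, and let $\mu$ and $\mu'$ be their canonical measures. Assume that both $r$-canonical maps are birational onto their images and that
    \[T\colon \bigl(H^0(X', rK_{X'}), \|{-}\|_s\bigr) \longrightarrow \bigl(H^0(X, rK_{X}), \|{-}\|_s\bigr) \]
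    is an isometry, where $s>0$ and $s\neq 1/r$. Then there are a smooth projective variety $Y$ over $\K$ and birational morphisms $\phi\colon Y\to X$, $\phi'\colon Y\to X'$ with $\phi^*K_X = {\phi'}^*K_{X'}$ on $Y(\K)$. Moreover, ${\phi'}^*d\mu'$ is a constant multiple of $\phi^*d\mu$.
\end{thr}

The only earlier proof of Theorem~\ref{thrmain} that we know is Lee's. Its core is a $p$-adic version of Rudin's theorem: the norm determines the push-forward of $|\alpha_0|^s\,d\mu$ under the $r$-canonical map, for a fixed form $\alpha_0$. To prove this, Lee evaluates $\int_{\OO^N}|1+\sum\lambda_iy_i|^s\,d\lambda$, combines two dilates of the answer into a cut-off function, sums translates of that function to get the indicator of a ball, and passes to all Borel functions. Chi, who treats the birational statement for $s = 1/r$, obtains equimeasurability by Fourier analysis.

Our point is that the push-forward measure need not be determined. For a compact $\OO$-submodule $M$ of $H^0(X, rK_X)$, consider the number
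\[\int_M \bigl(\|\alpha+\beta\|_s - \|\beta\|_s\bigr)\,d\beta. \]
It is the integral over $X(\K)$ of a function which is positive where $\alpha$ is larger than every element of $M$, by the ultrametric inequality, and zero elsewhere, by translation invariance. This replaces the equimeasurability theorem, and no integral has to be evaluated. It gives the equality of the two $r$-canonical images without counting dimensions or discarding null sets. One change of variables then shows that the Jacobian of the induced birational map has constant absolute value. The auxiliary measure and norm on $Y$ in \cite[Section~3]{Lee}, and the reconstruction of the two Jacobians from them, are not needed.

Two ideas are taken from \cite{Lee}: to average the norm over a coset $\alpha+M$, and to detect the Jacobian on small balls. The dichotomy for translates of Haar measure on a compact module is familiar from Evans' theory of Gaussian measures over local fields \cite[Theorem~4.6]{Eva}. What we add is the subtraction of the average over $M$ itself, and the observation that the sign of the difference suffices. No result of these papers is used. Besides basic algebraic geometry, we need Fubini's theorem, the change of variables formula and, to produce $Y$, resolution of singularities.

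Section~\ref{secavg} contains the averaging lemma. We construct the birational map in Section~\ref{secbir} and finish the proof of Theorem~\ref{thrmain} in Section~\ref{secK}.

\section{Averaging global Igusa zeta functions}\label{secavg}

Let $X$ be a smooth projective variety over $\K$ with $X(\K)\neq\varnothing$. Then $X(\K)$ is Zariski dense in $X$. Indeed, a nonzero function that is regular at a $\K$-point has a nonzero Taylor series there, so it cannot vanish on a neighborhood of that point in $X(\K)$.

An analytic top form $\omega = e(t)\,dt_1\wedge\cdots\wedge dt_n$ defines the measure $|\omega| = |e(t)|\,dt$, where $dt$ is the normalized Haar measure on $\K^n$. The change of variables formula \cite[Section~7.4]{Igu} says that this does not depend on the coordinates $t$. We use only one property of the canonical measure $\mu$:
\begin{itemize}
    \item[($*$)] locally on $X(\K)$, we have $d\mu = |\omega|$ for a nowhere vanishing analytic top form $\omega$.
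\end{itemize}
From now on $\mu$ may be any measure satisfying ($*$). It is finite, and it is positive on nonempty open sets. Two choices of $\omega$ differ by a function of absolute value $1$, so Definition~\ref{dfnorm} still makes sense. Fix $s>0$ and put $V = H^0(X, rK_X)$.

\begin{lemma}\label{lemavg}
    Let $\alpha\in V$, and let $M\subset V$ be a finitely generated $\OO$-submodule with Haar probability measure $d\beta$. The function
    \[w(x) = \int_M \bigl(|\alpha(x)+\beta(x)|^s - |\beta(x)|^s\bigr)\,d\beta \]
    is continuous on $X(\K)$. It is positive at $x$ if $|\beta(x)|<|\alpha(x)|$ for all $\beta\in M$, and it is zero at $x$ otherwise.
\end{lemma}

\begin{proof}
    The integrand is continuous on the compact space $X(\K)\times M$, so $w$ is continuous. In the first case the integrand equals $|\alpha(x)|^s-|\beta(x)|^s>0$. In the second case $|\alpha(x)|\le|\gamma(x)|$ for some $\gamma\in M$. The fiber of $rK_X$ at $x$ is a line, so after multiplying $\gamma$ by an element of $\OO$ we have $\alpha(x) = \gamma(x)$. Then $w(x) = 0$, because $d\beta$ is invariant under $\beta\mapsto\gamma+\beta$.
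\end{proof}

Suppose $V\neq 0$, choose a basis $\alpha_0,\ldots,\alpha_N$, and write the $r$-canonical map in affine coordinates as
\[G = (\alpha_1/\alpha_0,\ldots,\alpha_N/\alpha_0)\colon X^\circ = X\setminus\{\alpha_0=0\}\longrightarrow\A^N. \]
By a \emph{ball} we mean a set $B = \{y\in\K^N : |y_i-c_i|<|\varepsilon| \text{ for all } i\}$ with a chosen center $c\in\K^N$ and $\varepsilon\in\K^\times$. Its preimage $G^{-1}(B)$ is taken in $X^\circ(\K)$. Let $w_B$ be the function of Lemma~\ref{lemavg} for
\[\alpha = \alpha_0,\qquad M = M_B = \sum_{i=1}^N \OO\cdot\frac{\alpha_i-c_i\alpha_0}{\varepsilon}. \]
The inequality $|\beta(x)|<|\alpha_0(x)|$ holds for all $\beta\in M_B$ exactly when $\alpha_0(x)\neq 0$ and it holds for the $N$ generators, that is, when $x\in G^{-1}(B)$. Hence
\begin{equation}\label{eqsign}
    w_B>0 \text{ on } G^{-1}(B),\qquad w_B = 0 \text{ on } X(\K)\setminus G^{-1}(B).
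\end{equation}
By Fubini's theorem,
\begin{equation}\label{eqfub}
    \int_{X(\K)} w_B\,d\mu = \int_{M_B}\bigl(\|\alpha_0+\beta\|_s-\|\beta\|_s\bigr)\,d\beta.
\end{equation}

\section{Recovering the birational model}\label{secbir}

Let $(X',\mu')$ be a second pair as in Section~\ref{secavg}, let $V' = H^0(X', rK_{X'})$, and let $T\colon V'\to V$ be an isometry for the $s$-norms. We define $G'$, $M_B'$ and $w_B'$ using the basis $\alpha_i' = T^{-1}\alpha_i$. Then $T$ restricts to an isomorphism of compact groups $M_B'\to M_B$, which necessarily preserves the Haar probability measures. So (\ref{eqfub}) gives
\begin{equation}\label{eqkey}
    \int_{X(\K)} w_B\,d\mu = \int_{X'(\K)} w_B'\,d\mu'\qquad\text{for every ball } B.
\end{equation}
This is the only place where we use that $T$ preserves the norms.

\begin{thr}\label{thrimage}
    The images of $G$ and $G'$ have the same Zariski closure $Z\subset\A^N$.
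\end{thr}

\begin{proof}
    By (\ref{eqsign}), the left side of (\ref{eqkey}) is positive exactly when $B$ meets $G(X^\circ(\K))$, and the right side is positive exactly when $B$ meets $G'({X'}^\circ(\K))$. These two sets therefore have the same closure in $\K^N$, and the same polynomials vanish on them. Since the $\K$-points are Zariski dense in $X^\circ$ and in ${X'}^\circ$, the theorem follows.
\end{proof}

\begin{cor}\label{corbir}
    Suppose that $G$ and $G'$ are birational onto $Z$, and let $f = {G'}^{-1}\circ G\colon X\dashrightarrow X'$. Then $T = u\cdot f^*$ for some $u\in\K^\times$.
\end{cor}

\begin{proof}
    We have $f^*(\alpha_i'/\alpha_0') = \alpha_i/\alpha_0$, so $f^*\alpha_i' = h\alpha_i$ for all $i$, with a single nonzero rational function $h$ on $X$. As $X$ is smooth and $X'$ is projective, $f$ is defined outside a subset of codimension at least two, and the forms $f^*\alpha_i'$ are regular on $X$. Thus $hV\subset V$, and $h$ is algebraic over $\K$ by the Cayley--Hamilton theorem. Its minimal polynomial has a root in $\K$, namely the value of $h$ at any $\K$-point where $h$ is regular. Hence $h\in\K^\times$, and we take $u = h^{-1}$.
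\end{proof}

\begin{rmk}
    A measure satisfying ($*$) exists without good reduction, since $X(\K)$ is a finite disjoint union of compact open charts, and $\|{-}\|_{1/r}$ does not depend on its choice. So Theorem~\ref{thrimage} contains both assertions of \cite[Theorem~2.1]{Lee}. Its proof does not even use the homogeneity of the norm: $t\mapsto t^s$ may be replaced by any continuous strictly increasing function on $[0,\infty)$.
\end{rmk}

\section{Recovering the \texorpdfstring{$K$}{K}-equivalence}\label{secK}

We keep the assumptions of Corollary~\ref{corbir}. Choose a dense Zariski open subset $W\subset Z$ over which both $G$ and $G'$ are isomorphisms. Put $U = G^{-1}(W)$ and $U' = {G'}^{-1}(W)$, so that $f\colon U\to U'$ is an isomorphism. With $\omega$ and $\omega'$ as in ($*$), let
\[J = \left|\frac{f^*\omega'}{\omega}\right|. \]
This is a positive locally constant function on $U(\K)$, and $f^*d\mu' = J\,d\mu$.

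\begin{thr}\label{thrjac}
    We have $J^{1-rs} = |u|^s$ on $U(\K)$.
\end{thr}

\begin{proof}
    Fix $x\in U(\K)$. Since $G\colon U(\K)\to W(\K)$ is a homeomorphism, there is a ball $B$ centered at $G(x)$ such that $B$ misses $Z\setminus W$ and $J$ is constant on $G^{-1}(B)$. Then $f$ maps $G^{-1}(B)$ bianalytically onto ${G'}^{-1}(B)$.

    From $T = u\cdot f^*$ we get $|(T\gamma')(z)| = |u|\,J(z)^r\,|\gamma'(f(z))|$ for all $\gamma'\in V'$ and $z\in U(\K)$. Therefore $w_B = |u|^sJ^{rs}\cdot(w_B'\circ f)$ on $U(\K)$. By (\ref{eqsign}) and a change of variables,
    \[\int_{X'(\K)} w_B'\,d\mu' = \int_{G^{-1}(B)} (w_B'\circ f)\,J\,d\mu = |u|^{-s}J(x)^{1-rs}\int_{X(\K)} w_B\,d\mu. \]
    The first and last integrals are equal by (\ref{eqkey}) and positive by (\ref{eqsign}). Hence $J(x)^{1-rs} = |u|^s$.
\end{proof}

To construct $Y$ we use Hironaka's theorem \cite{Hir} in the following form. If $U$ is a smooth dense open subset of a projective variety $\Gamma$ over a field of characteristic zero, then there are a smooth projective variety $Y$ and a birational morphism $Y\to\Gamma$, an isomorphism over $U$, such that $Y\setminus U$ is a simple normal crossing divisor.

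\begin{proof}[Proof of Theorem~\ref{thrmain}]
    Since $rs\neq 1$, Theorem~\ref{thrjac} says that $J$ is the constant $C = |u|^{s/(1-rs)}$. Apply Hironaka's theorem to the closure $\Gamma\subset X\times X'$ of the graph of $f|_U$, and let $\phi\colon Y\to X$ and $\phi'\colon Y\to X'$ be the projections. Both sums in (\ref{eqdisc}) are supported on $Y\setminus U$.

    Let $y\in Y(\K)$, and let $E_1,\ldots,E_k$ be the components of $Y\setminus U$ through $y$. Choose coordinates $t_1,\ldots,t_n$ centered at $y$ with $E_i = \{t_i=0\}$ for $i\le k$. On a small polydisc around $y$ we have
    \[\phi^*d\mu = |\phi^*\omega| = b\prod_{i=1}^k|t_i|^{m_{E_i}}\,dt,\qquad {\phi'}^*d\mu' = |{\phi'}^*\omega'| = b'\prod_{i=1}^k|t_i|^{m'_{E_i}}\,dt \]
    with positive constants $b$ and $b'$. The points with $t_1\cdots t_k\neq 0$ lie in $U$, where $\phi' = f\circ\phi$, so at these points
    \[\frac{b'}{b}\prod_{i=1}^k|t_i|^{m'_{E_i}-m_{E_i}} = J\circ\phi = C. \]
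    Varying one $|t_i|$ at a time gives $m_{E_i} = m'_{E_i}$ for every $i$, and then $b' = Cb$. As $y$ was arbitrary, $\phi^*K_X = {\phi'}^*K_{X'}$ on $Y(\K)$ and ${\phi'}^*d\mu' = C\,\phi^*d\mu$.
\end{proof}

\begin{rmk}
    The completeness of the linear system was used only in Corollary~\ref{corbir}, to show that $h$ is constant. A variant of Theorem~\ref{thrmain} is stated in \cite[Corollary~3.4]{Lee} for klt pairs $(X,D)$ and arbitrary subspaces of $H^0(X,\lfloor r(K_X+D+L)\rfloor)$ that define birational maps. We do not claim this variant, because in that generality $h$ need not be constant and the conclusion can fail.

    For an example, take $\X = \X' = \PP^1_{\OO}$ with coordinate $z$, boundaries $D = 0$ and $D' = \frac12\{z=0\}$, and $r = 5$. Put $\delta = \min(1,|z|)$. The measure attached in \cite{Lee} to the second pair is $\delta^{-1/2}d\mu$, so its $s$-norm is $\int|\alpha(z)|^s\,\delta^{(5s-1)/2}\,d\mu$. Let $Q\in\OO[z]$ be a monic quadratic polynomial with irreducible reduction. Then $g = z^2/Q$ satisfies $|g| = \delta^2$ on $\PP^1(\K)$. Put
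    \[V' = (\K+\K z)\,Q^{-6}(dz)^5,\qquad V = gV', \]
    and let $L$ be a large multiple of $\{Q=0\}$ on both sides. These forms have no poles at $\K$-points, so their norms are finite for all $s\ge 0$. Both spaces define isomorphisms onto $\PP^1$, and multiplication by $g$ is an isometry $V'\to V$ for $s = 1$. But birational morphisms of smooth projective curves are isomorphisms, and only one of the two boundaries contains a $\K$-point. So the pairs are not $K$-equivalent on the $\K$-points.
\end{rmk}

\end{document}
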